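\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exam}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{rems}[equation]{Remarks}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\m}{\mathfrak m}
\newcommand{\rr}{\mathfrak r}
\newcommand{\cent}{\operatorname{Cent}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[The centroid and unique factorization]{THE CENTROID AND UNIQUE
FACTORIZATION OF\\ ANALYTIC GERMS, ALGEBRAS AND HOMOTOPY TYPES}
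\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the centroid of a Lie algebra to nonlinear objects. With its help
we prove unique factorization for arbitrary germs of analytic spaces, for
connected split finite-dimensional algebras in every characteristic, and for
rational and $p$-complete homotopy types. We also show that an analytic germ
which is formally a product is analytically a product.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the uniqueness of product decompositions. For a
Lie algebra $\mathfrak L$, such decompositions are recorded by the centroid,
the algebra of linear maps $\chi$ with $\chi[x,y]=[\chi x,y]$. The work of
Benkart and Neher \cite{BN} is organized around this auxiliary algebra of
operators. One of its starting points \cite[Lem.~2.1]{BN} is that
$\mathfrak L$ is indecomposable exactly when its centroid has no nontrivial
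idempotents. If moreover $\mathfrak L$ has finite length, then every element
of the centroid is nilpotent or invertible. We will carry this idea over to
objects whose endomorphisms cannot be added.

Our first motivation comes from singularity theory. Every germ of an analytic
space is a product of indecomposable germs, and one asks whether the factors
are unique. Ephraim \cite{E} proved this for reduced irreducible complex
germs. Hauser and M\"uller \cite{HM} proved cancellation for all complex
germs, and uniqueness for formal and for algebraic germs, but left the
general analytic case open. The obstacle is the \emph{Cartesian product
problem}: if the completion of a germ is a product, must the germ itself be a
product? The equations expressing this constrain the variables on which the
unknowns may depend, and Artin approximation for convergent series can fail
under such constraints (see \cite{Ga}, \cite{H}). We answer both questions
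affirmatively in Theorem~\ref{convergent} and Corollary~\ref{germs}.

The same question arises in two other subjects. N\"usken \cite{N1} showed
that a connected split finite-dimensional algebra of characteristic $0$ has a
unique tensor factorization. In characteristic $p$ he obtained this for the
algebras he calls loop-resistant \cite{N2}. Theorem~\ref{connected} removes
that restriction. In homotopy theory, uniqueness of product and wedge
decompositions is known for rational spaces with positive weights
(\cite{BD}, \cite{DR}) and for $p$-complete $H$-spaces and co-$H$-spaces
(\cite{W}, \cite{Gr}). Theorem~\ref{spaces} requires none of these additional
structures. To our knowledge, all three problems have remained open in this
generality.

We first define the centroid in an abstract setting, as a set of operators on
a linear approximation of the object, and prove that the Fitting
decomposition of each such operator comes from a product decomposition. We
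then treat algebras, analytic germs and homotopy types in turn.

\section{Centroids in monoidal categories}\label{general}

\subsection{Definitions and first properties}

In this section, vector spaces are graded vector spaces over a field $\F$
that are finite-dimensional in each degree, and linear maps preserve degrees.
An endomorphism $\phi$ of such a space $V$ has a \emph{Fitting decomposition}
$V=V_1\oplus V_0$. Here $\phi$ is bijective on the \emph{Fitting image} $V_1$
and nilpotent in each degree on the \emph{Fitting kernel} $V_0$. We write
$\phi^\infty$ for the projection onto $V_1$ along $V_0$, and $\phi^-$ for the
map that inverts $\phi$ on $V_1$ and vanishes on $V_0$. Thus
$\phi\phi^-=\phi^-\phi=\phi^\infty$.

Let $(\mathcal C,\ot,\one)$ be a symmetric monoidal category whose unit
$\one$ is both initial and terminal. The morphisms $\one\to Y\to\one$ then
yield a natural \emph{inclusion} $X\to X\ot Y$ and \emph{projection}
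$X\ot Y\to X$, and likewise for the second factor. An object $X\not\cong\one$
is \emph{indecomposable} if $X\cong Y\ot Z$ forces $Y\cong\one$ or
$Z\cong\one$.

\begin{defn}\label{linearized}
We say that $\mathcal C$ is \emph{linearized} by a functor $L$ to vector
spaces if the following hold.
\begin{itemize}
\item[(L1)] $L(\one)=0$, and the inclusions and projections identify
$L(X\ot Y)$ with $L(X)\oplus L(Y)$.
\item[(L2)] An endomorphism $f$ is invertible whenever $L(f)$ is.
\item[(L3)] For each endomorphism $f$ of $X$ there are morphisms $i:X'\to X$
and $r:X\to X'$ with $ri=\id$ and $L(ir)=L(f)^\infty$.
\end{itemize}
We call $L(f)$ the \emph{linear part} of $f$. A linear map $L(X)\to L(Y)$ is
\emph{realized} if it is the linear part of a morphism $X\to Y$.
\end{defn}

For the rest of the section $\mathcal C$ is linearized. Composites of
realized maps are realized, and so are direct sums, since
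$L(f\ot g)=L(f)\oplus L(g)$. Sums of realized maps need not be.

\begin{lem}\label{easy}
\begin{itemize}
\item[{\rm (a)}] If $f:X\to Y$ and $g:Y\to X$ have bijective linear parts,
then both are isomorphisms. In particular, $L(X)=0$ implies $X\cong\one$.
\item[{\rm (b)}] If an endomorphism $\phi$ of $L(X)$ is realized, then so are
$\phi^\infty$ and $\phi^-$.
\item[{\rm (c)}] For each realized projection $\varepsilon$ of $L(X)$ there
are morphisms $i:X_\varepsilon\to X$ and $r:X\to X_\varepsilon$ with $ri=\id$
and $L(ir)=\varepsilon$. The retract $X_\varepsilon$ is unique up to
isomorphism.
\end{itemize}
\end{lem}

\begin{proof}
For (a), apply (L2) to $fg$ and $gf$. For (b), let $\phi=L(f)$ and take $i,r$
as in (L3). Then $rfi$ is invertible by (L2), and $i(rfi)^{-1}r$ realizes
$\phi^-$. Existence in (c) is (L3). Two such retracts map to each other
through $X$ with bijective linear parts, so uniqueness follows from (a).
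\end{proof}

We identify $L(X_\varepsilon)$ with $\im\varepsilon$ by means of $L(i)$.

\begin{defn}
The \emph{centroid} $\cent(X)$ is the set of endomorphisms $\chi$ of $L(X)$
for which the two maps
\[
(x,y)\mapsto \chi x+(1-\chi)y \qquad\text{and}\qquad
x\mapsto\big(\chi x,(1-\chi)x\big)
\]
are realized by morphisms $X\ot X\to X$ and $X\to X\ot X$ respectively. We
refer to these maps as the \emph{row} and the \emph{column} of the pair
$(\chi,1-\chi)$.
\end{defn}

If $\chi\in\cent(X)$, then $1-\chi\in\cent(X)$. Both operators are realized,
as one sees by restricting the row to either factor.

\begin{exam}
Finite-dimensional Lie algebras, with the direct sum as $\ot$, are linearized
by the underlying vector space. The row of $(\chi,1-\chi)$ is a homomorphism
exactly when $\chi$ and $1-\chi$ are endomorphisms with commuting images, and
then the column is one too. This condition is equivalent to
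\[
\chi[x,y]=[\chi x,y]\quad\text{and}\quad \chi^2[x,y]=\chi[x,y]
\qquad\text{for all }x,y .
\]
So our definition selects those elements of the centroid in the sense of
\cite{BN} that are idempotent on the derived algebra. This is the part of the
centroid that detects direct factors.
\end{exam}

Elements of the centroid arise whenever two decompositions are compared.
Suppose that
\begin{equation}\label{two}
X=A\ot B=C\ot D .
\end{equation}
Inclusion into $X$ followed by projection gives realized maps
\begin{equation}\label{blocks}
\begin{aligned}
u&:L(A)\to L(C), &\qquad v&:L(C)\to L(A),\\
u'&:L(A)\to L(D), &\qquad v'&:L(D)\to L(A),
\end{aligned}
\end{equation}
and $vu+v'u'=1$ by (L1).

\begin{lem}\label{compare}
In the situation of \eqref{two}, we have $vu\in\cent(A)$ and $uv\in\cent(C)$.
\end{lem}

\begin{proof}
The tensor product of the morphisms $A\to C$ and $A\to D$ maps $A\ot A$ to
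$X$. Following it by the projection onto $A$ realizes the row of $(vu,v'u')$.
The inclusion $A\to X=C\ot D$, followed by the tensor product of the
morphisms $C\to A$ and $D\to A$, realizes the column. The second claim is the
first with the two decompositions interchanged.
\end{proof}

\subsection{Fitting decompositions and uniqueness}

The next proposition takes the place of the description of direct factors by
idempotents of the centroid.

\begin{prop}\label{fitting}
For each $\chi\in\cent(X)$ there is an isomorphism $X\cong X_1\ot X_0$ that
carries the Fitting image of $\chi$ to $L(X_1)$ and its Fitting kernel to
$L(X_0)$. In particular, if $X$ is indecomposable, then $\chi$ is invertible
or nilpotent in each degree.
\end{prop}

\begin{proof}
Put $a=\chi^\infty$, $b=(1-\chi)^\infty$ and $c=ab$. These are commuting
realized projections, and $(1-a)(1-b)=0$. Composing the row and the column of
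$(\chi,1-\chi)$ with $\chi^-\oplus(1-\chi)^-$ shows that the row and the
column of $(a,b)$ are realized.

The main point is that $1-a=b-c$ is realized as well. Let $P=X_c$ and
$Q=X_b$, so that $L(P)\subseteq L(Q)\subseteq L(X)$. Passing through $X$
gives morphisms $P\to Q$ and $Q\to P$, whose linear parts are the inclusion
and $c$. Composing the row and the column of $(a,b)$ with the structure maps
of the retracts, we obtain morphisms
\[
\mu:P\ot Q\to Q,\qquad \nu:Q\to P\ot Q
\]
with $L(\mu)(x,y)=x+y$ and $L(\nu)(y)=(cy,y)$. The composite
\[
\Delta:\ P\longrightarrow Q\xrightarrow{\ \nu\ }P\ot Q\longrightarrow P\ot P
\]
has linear part $x\mapsto(x,x)$. Hence the endomorphism
$s=(\id\ot\mu)(\Delta\ot\id)$ of $P\ot Q$ has linear part
$(x,y)\mapsto(x,x+y)$. It is invertible by (L2). Now $s^{-1}\nu$, followed by
the projection onto $Q$, is an endomorphism of $Q$ with linear part
$y\mapsto y-cy$. Composing it with $X\to Q$ and $Q\to X$ realizes $b-c$.

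Since $b(1-a)=1-a$, composition with $1\oplus(1-a)$ shows that the row and
the column of $(a,1-a)$ are realized. With $X_1=X_a$ and $X_0=X_{1-a}$, they
give morphisms $X_1\ot X_0\to X$ and $X\to X_1\ot X_0$. Their linear parts
are the canonical isomorphisms between $\im a\oplus\ker a$ and $L(X)$.
Lemma~\ref{easy}(a) completes the proof.
\end{proof}

\begin{prop}\label{exchange}
Suppose that $A$ is indecomposable in \eqref{two}. After interchanging $C$
and $D$ if necessary, there is an object $C_0$ such that
\[
C\cong A\ot C_0\qquad\text{and}\qquad B\cong C_0\ot D .
\]
\end{prop}

\begin{proof}
By Lemma~\ref{compare} and Proposition~\ref{fitting}, one of $vu$ and
$1-vu=v'u'$ is invertible. We may assume that $vu$ is. Then $uv\in\cent(C)$
has Fitting image $\im u$ and Fitting kernel $\ker v$. So we may write
$C=C_1\ot C_0$ with $L(C_1)=\im u$ and $L(C_0)=\ker v$. The composites
$A\to C\to C_1$ and $C_1\to C\to A$ have bijective linear parts, whence
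$A\cong C_1$.

We have $L(X)=L(C_1)\oplus L(C_0\ot D)$, and $L(A)$ projects bijectively onto
$L(C_1)$. Therefore $L(A)$ is a complement of $L(C_0\ot D)$, which means that
$C_0\ot D\to X\to B$ has bijective linear part. Likewise $L(C_1)$ projects
bijectively onto $L(A)$, so it is a complement of $L(B)$, and
$B\to X\to C_0\ot D$ has bijective linear part. Thus $B\cong C_0\ot D$.
\end{proof}

\begin{thm}\label{KS}
Let $\mathcal C$ be a linearized category.
\begin{itemize}
\item[{\rm (a)}] If $A_1\ot\cdots\ot A_r\cong C_1\ot\cdots\ot C_s$ with all
factors indecomposable, then $r=s$, and $A_i\cong C_i$ after renumbering.
\item[{\rm (b)}] If $\dim L(X)<\infty$, then $X$ is a finite product of
indecomposable objects.
\item[{\rm (c)}] If $A$ is a finite product of indecomposable objects and
$A\ot B\cong A\ot D$, then $B\cong D$.
\end{itemize}
\end{thm}

\begin{proof}
Let $A$ be indecomposable and $A\ot B\cong C_1\ot\cdots\ot C_s$. By
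Proposition~\ref{exchange} and induction on $s$, there are $j$ and $C_0$ with
\begin{equation}\label{iterated}
C_j\cong A\ot C_0,\qquad B\cong C_0\ot\bigotimes_{l\ne j}C_l .
\end{equation}
If $C_j$ is indecomposable, then $C_0\cong\one$. So (a) follows by induction
on $r$. Part (b) holds because $\dim L$ is additive and is positive on
objects not isomorphic to $\one$.

In (c) we may assume that $A$ is indecomposable. Proposition~\ref{exchange}
leaves two possibilities. In the first, $A\cong A\ot C_0$ and
$B\cong C_0\ot D$. Then $L(C_0)=0$ by comparing dimensions in each degree, so
$B\cong D$. In the second, $D$ and $B$ are both isomorphic to $A\ot C_0$.
\end{proof}

\begin{rem}
The passage from Fitting's lemma to an exchange property is the classical
route to the Krull--Remak--Schmidt theorem for groups, where normal
endomorphisms play the role of the centroid. Composites such as $vu$ are also
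used in \cite{Ho} and \cite{HM}. The map $s$ is the shear map familiar from
the theory of $H$-spaces. It handles the eigenvalues of $\chi$ other than $0$
and $1$ without any assumption on the characteristic.
\end{rem}

\section{Centroids of associative algebras}\label{algebras}

\subsection{Local algebras}

Let $k$ be any field. By a \emph{complete local algebra} we mean a quotient
of the noncommutative power series algebra
$k\langle\!\langle x_1,\dots,x_n\rangle\!\rangle$ by a closed proper ideal,
for some $n\ge0$. If $R$ is such an algebra with maximal ideal $\m$, then
each $R/\m^n$ is finite-dimensional and $R=\varprojlim R/\m^n$. Examples are
the finite-dimensional local algebras and the commutative complete Noetherian
local $k$-algebras, in both cases with residue field $k$. Complete local
algebras form a symmetric monoidal category under the completed tensor
product $\widehat\ot$. Its unit $k$ is initial and terminal.

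\begin{lem}\label{local}
The functor $L(R)=\m/\m^2$ linearizes this category.
\end{lem}

\begin{proof}
Condition (L1) is clear. If $L(f)$ is invertible, then $f$ is surjective,
hence bijective, on each $R/\m^n$. This gives (L2).

For any endomorphism $f$, the Fitting image of $f$ on $R/\m^n$ is the image
of a power of $f$, so it is a subalgebra. The Fitting kernel is the kernel of
a power of $f$, so it is an ideal. These decompositions are compatible as $n$
varies. In the limit we get
\begin{equation}\label{RIN}
R=I_f\oplus N_f ,
\end{equation}
where $N_f$ is a closed ideal and $I_f\cong R/N_f$ is a subalgebra on which
$f$ is bijective. The projection onto $I_f$ has linear part $L(f)^\infty$,
which proves (L3).
\end{proof}

\begin{thm}\label{localKS}
Over any field, a complete local algebra is a completed tensor product of
finitely many indecomposable ones. The factors are unique up to isomorphism
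and order.
\end{thm}

\begin{proof}
Combine Lemma~\ref{local} with Theorem~\ref{KS}.
\end{proof}

\begin{exam}
Let $R=k[t]/(t^n)$ with $n\ge2$, so that $L(R)=k$. If $\chi\in\cent(R)$, then
the column forces $(\chi x+(1-\chi)y)^n\in(x^n,y^n)$. In characteristic $0$
this gives $\cent(R)=\{0,1\}$. If $n$ is a power of the characteristic, on
the other hand, then $\cent(R)=k$. So eigenvalues other than $0$ and $1$
occur already for finite-dimensional algebras of characteristic $p$.
\end{exam}

\subsection{Connected algebras}

A finite-dimensional $k$-algebra is \emph{split} if its quotient by the
radical is a product of matrix algebras over $k$. It is \emph{connected} if
it is nonzero and is not a direct product of two nonzero algebras.

A split algebra is determined up to isomorphism by two data. The first is its
basic algebra $P$, in which we fix a complete set of primitive orthogonal
idempotents $e_x$, indexed by a set $V_P$ of \emph{vertices}. The second is
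the function $n:V_P\to\Z_{>0}$ giving the dimensions of the simple modules.
Under tensor products, basic algebras are tensored and the functions $n$ are
multiplied. In particular, the greatest common divisor of the values of $n$
is multiplicative. The monoid of isomorphism classes of connected split
algebras is therefore
\begin{equation}\label{monoid}
(\Z_{>0},\cdot)\times\mathcal W .
\end{equation}
Here $\mathcal W$ consists of the classes of connected split basic algebras
$P$ equipped with a \emph{weight}, that is, a function $V_P\to\Q_{>0}$ taken
modulo constant factors. Any two complete sets of primitive orthogonal
idempotents are conjugate. So we may and will assume that isomorphisms respect
the chosen idempotents.

Write $\rr_P$ for the radical of $P$, and put
\[
L_{xy}(P)=e_y(\rr_P/\rr_P^2)e_x,\qquad L_x(P)=L_{xx}(P).
\]
A homomorphism that matches the idempotents bijectively is surjective if it
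is surjective on all these spaces. For $p\ne p'$ and $q\ne q'$ we have
\begin{equation}\label{arrows}
\begin{gathered}
L_{(p,q)}(P\ot Q)=L_p(P)\oplus L_q(Q),\\
L_{(p,q)(p',q)}(P\ot Q)=L_{pp'}(P),\qquad
L_{(p,q)(p,q')}(P\ot Q)=L_{qq'}(Q),
\end{gathered}
\end{equation}
while $L_{(p,q)(p',q')}(P\ot Q)=0$. Let $\Gamma(P)$ be the simple graph on
$V_P$ in which distinct vertices $x,y$ are adjacent if $L_{xy}(P)$ or
$L_{yx}(P)$ is nonzero. It is connected exactly when $P$ is. By
\eqref{arrows}, $\Gamma(P\ot Q)$ is the Cartesian product of $\Gamma(P)$ and
$\Gamma(Q)$.

\begin{lem}\label{transport}
Let $X=P\ot Q$, and let $x=(p,q)$ and $x'=(p',q)$ with $p\ne p'$. Suppose
that $\alpha\in e_{x'}Xe_x$ is not in $\rr_X^2$, and that
$\ell\in e_x\rr_Xe_x$ and $\ell'\in e_{x'}\rr_Xe_{x'}$ satisfy
$\ell'\alpha=\alpha\ell$. Then the classes of $\ell$ and $\ell'$ have the
same component in $L_q(Q)$.
\end{lem}

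\begin{proof}
Call these components $\lambda$ and $\lambda'$, and compute in
$(P/\rr_P^2)\ot(Q/\rr_Q^2)$. There $\alpha=\alpha_0\ot e_q+\alpha_1$ with
$0\ne\alpha_0\in L_{pp'}(P)$ and $\alpha_1\in L_{pp'}(P)\ot L_q(Q)$. Hence
$\alpha\ell=\alpha_0\ot\lambda$ and $\ell'\alpha=\alpha_0\ot\lambda'$.
\end{proof}

This lemma will show that the element of the centroid attached to a local
factor is the same at every vertex. That is enough to extend
Proposition~\ref{exchange}.

\begin{prop}\label{localfactor}
Let $X=B\ot A=C\ot D$ in $\mathcal W$, where $B$ is local and
indecomposable. After interchanging $C$ and $D$ if necessary, there is
$C_0\in\mathcal W$, with the same vertices as $C$, such that
$C\cong B\ot C_0$ and $A\cong C_0\ot D$.
\end{prop}

\begin{proof}
Let $\m$ be the radical of $B$. We have $V_A=V_C\times V_D$, and at each
vertex $x=(c,d)$,
\[
L_x(X)=L(B)\oplus L_x(A)=L_c(C)\oplus L_d(D).
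\]
As in \eqref{blocks}, this gives maps $u_x:L(B)\to L_c(C)$ and
$v_x:L_c(C)\to L(B)$, and maps $u'_x,v'_x$ for $D$, with
$v_xu_x+v'_xu'_x=1$.

Suppose that $L_{cc'}(C)\ne0$ with $c\ne c'$, and put $x'=(c',d)$. Choose
$\alpha\in e_{x'}Ae_x$ outside $\rr_X^2$. It commutes with $B$, so
Lemma~\ref{transport} for the decomposition $C\ot D$ gives $u'_x=u'_{x'}$.
Next choose $\alpha\in e_{c'}Ce_c\ot e_d$ outside $\rr_X^2$. It commutes with
$1\ot e_dDe_d$, so Lemma~\ref{transport} for the decomposition $A\ot B$ gives
$v'_x=v'_{x'}$. Since $\Gamma(C)$ is connected, $u'_x$ and $v'_x$ are
independent of $c$. By symmetry, $u_x$ and $v_x$ are independent of $d$.
Consequently
\[
\chi=v_xu_x=1-v'_xu'_x
\]
is independent of $x$.

Now compare the two decompositions
\[
e_xXe_x=B\ot e_xAe_x=e_cCe_c\ot e_dDe_d
\]
of a local algebra. The endomorphism $B\to e_cCe_c\to B$ has linear part
$\chi$, so $\chi\in\cent(B)$ by Lemma~\ref{compare}. By
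Proposition~\ref{fitting}, we may assume that $\chi$ is invertible.

Fix $d_0\in V_D$ and let $e=1\ot e_{d_0}$. This idempotent lies in $A$, and
\[
Y:=eXe=B\ot eAe=C\ot e_{d_0}De_{d_0}.
\]
The augmentation of the last factor defines a surjection $\pi:Y\to C$, and
$\pi(Y\cap\rr_X^2)\subseteq\rr_C^2$. The commuting subalgebras $\pi(B)$ and
$\pi(eAe)$ generate $C$. Therefore $J=\pi(\m)C$ is an ideal with
$J^j=\pi(\m^j)C$. Put $C_0=C/J$, with the weight of $C$. Multiplication maps
$(\m^j/\m^{j+1})\ot C_0$ onto $J^j/J^{j+1}$, so
\begin{equation}\label{dimension}
\dim C\le\dim B\cdot\dim C_0 .
\end{equation}
Moreover, $L_c(C_0)=L_c(C)/u_xL(B)$ for $x=(c,d_0)$, and
$L_{cc'}(C_0)=L_{cc'}(C)$ for $c\ne c'$. In particular $C_0$ is connected.

Consider the homomorphism
\[
\delta:\ C\longrightarrow Y=B\ot eAe\longrightarrow B\ot C_0 ,
\]
where the second arrow is induced by $\pi$ on $eAe$. That arrow carries
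$Y\cap\rr_X^2$ into the square of the radical, so the effect of $\delta$ can
be computed in $\rr_X/\rr_X^2$. On $L_{cc'}(C)$ with $c\ne c'$ it is the
identity. For $\xi\in L_c(C)$, the component of $\xi$ in $L(B)$ is $v_x\xi$,
and $\pi$ sends its component in $L_x(A)$ to $\xi-u_xv_x\xi$. Thus $\delta$
induces
\[
\xi\mapsto\big(v_x\xi,\ \xi+u_xL(B)\big).
\]
This map is bijective because $v_xu_x$ is. So $\delta$ is surjective, and it
is an isomorphism by \eqref{dimension}.

Finally, consider $\gamma:A\to X=C\ot D\to C_0\ot D$. It is bijective on the
spaces $L_{xy}$ with $x\ne y$. For any vertex $x=(c,d)$, the surjection
$L_x(X)\to L_x(C_0\ot D)$ has kernel $u_{(c,d_0)}L(B)=u_xL(B)$. This kernel
is a complement of $L_x(A)$, again because $v_xu_x$ is invertible. Hence
$\gamma$ is surjective. As $\dim A=\dim X/\dim B=\dim C_0\cdot\dim D$, it is
an isomorphism. Both $\delta$ and $\gamma$ preserve vertices and weights.
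\end{proof}

By induction, the analogue of \eqref{iterated} holds in $\mathcal W$ for an
indecomposable local factor. We also need the theorem of Sabidussi and Vizing
in the following form \cite[Ch.~6]{HIK}: any two Cartesian factorizations of
a finite connected graph have a common refinement. That is, if the vertex set
is $\prod_iV_i=\prod_jV'_j$, then there are connected graphs with vertex sets
$V_{ij}$ such that $V_i=\prod_jV_{ij}$ and $V'_j=\prod_iV_{ij}$, compatibly
with the graph structures and with the given identification.

\begin{thm}\label{connected}
Over any field, the isomorphism classes of connected split finite-dimensional
algebras form a free commutative monoid under the tensor product.
\end{thm}

\begin{proof}
By \eqref{monoid} it suffices to treat $\mathcal W$. Factorizations exist for
reasons of dimension. Let
\[
X=A_1\ot\cdots\ot A_r=C_1\ot\cdots\ot C_s
\]
with all factors indecomposable. If some factor on either side is local, then
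Proposition~\ref{localfactor} matches it with a factor on the other side and
allows us to cancel the two. By induction we may assume that every factor has
at least two vertices.

Take a common refinement $(V_{ij})$ of the two factorizations of $\Gamma(X)$.
Fix $i$, and fix a value for each coordinate $V_{lj}$ with $l\ne i$. Let $e$
be the sum of the idempotents of all vertices with these coordinates. Then
\begin{equation}\label{layer}
eXe=A_i\ot B=C'_1\ot\cdots\ot C'_s .
\end{equation}
Here $B$ is local, and $C'_j$ is the corner algebra of $C_j$ on a copy of
$V_{ij}$. It is connected, since its graph contains the graph on $V_{ij}$.
Remove the indecomposable factors of $B$ one at a time by
Proposition~\ref{localfactor}. This yields
$A_i\cong C''_1\ot\cdots\ot C''_s$, where $C''_j$ has vertex set $V_{ij}$.
Since $A_i$ is indecomposable, $|V_{ij}|>1$ for exactly one $j$. By symmetry,
for each $j$ this holds for exactly one $i$. So $r=s$, and after renumbering
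$V_{A_i}=V_{ii}=V_{C_i}$.

Now \eqref{layer} reads $A_i\ot B\cong C_i\ot D$ with $B$ and $D$ local. The
algebra $C_i$ is indecomposable and not local, so it has no nontrivial local
factor. Hence Proposition~\ref{localfactor} cancels each indecomposable
factor of $B$ against a factor of $D$. We are left with
$A_i\cong C_i\ot D_0$, and $D_0=k$ because $A_i$ is indecomposable.
\end{proof}

\begin{cor}
Over an algebraically closed field of any characteristic, the isomorphism
classes of finite-dimensional algebras form a polynomial semiring under
direct product and tensor product.
\end{cor}

\begin{proof}
All such algebras are split, and the decomposition into connected algebras is
unique.
\end{proof}

\begin{rems}
In characteristic $0$, Theorem~\ref{connected} is due to N\"usken \cite{N1},
following work of Horst \cite{Ho} on local algebras. The use of graph
factorizations in this problem is also N\"usken's. The hypotheses cannot be
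dropped. Connectedness is needed because polynomials with nonnegative integer
coefficients do not factor uniquely. The real algebras
$\mathbb H\ot\mathbb H\cong M_2(\mathbb R)\ot M_2(\mathbb R)$ show what
happens when non-split factors are allowed.

Theorem~\ref{localKS} applies to the group algebra $kG$ of every finite
$p$-group in characteristic $p$. Carlson and Kov\'acs \cite{CK} described the
tensor factorizations of $kG$ for abelian $G$. We do not decide their
question whether $kG$ is indecomposable whenever $G$ is.
\end{rems}

\section{The centroid of an analytic germ and its completion}

Let $\K$ be $\mathbb R$ or $\mathbb C$. An \emph{analytic germ} $X$ is the
object dual to an algebra $\K\{x_1,\dots,x_N\}/\mathfrak a$, where
$\mathfrak a$ is an arbitrary proper ideal. It need not be reduced or
irreducible. \emph{Formal germs} are defined in the same way from formal
power series, and $\widehat X$ denotes the completion of $X$. Commutative
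algebras are closed under $\widehat\ot$ and under retracts. So by
Lemma~\ref{local} and duality, formal germs with the Cartesian product are
linearized by the tangent space $L$.

The decomposition \eqref{RIN} is a formal limit and gives no information
about convergence, so we cannot simply appeal to (L3) for analytic germs.
What we will prove convergent is the fibre of the retraction. This uses the
following case of the strong stable manifold theorem, whose standard proof we
include.

\begin{lem}\label{stable}
Let $\beta(y,z)=\big(a(y,z),\,z+b(y,z)\big)$ be a germ of an analytic
self-map of $(\K^m\times\K^n,0)$, where $a$ and $b$ have order at least $2$.
Then there is a convergent map $\sigma(y)$ of order at least $2$ such that
$w=z-\sigma(y)$ satisfies $w\circ\beta=Uw$ for an invertible matrix $U$ of
convergent series.
\end{lem}

\begin{proof}
First let $\K=\mathbb C$, and use maximum norms. There is $M$ such that
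$h=a$ and $h=b$ satisfy
\[
|h(\xi)-h(\xi')|\le M\max(|\xi|,|\xi'|)\,|\xi-\xi'|
\]
for $|\xi|,|\xi'|<\rho$, whenever $\rho$ is small. Choose such a $\rho$ with
$\kappa=M\rho\le\frac14$. The holomorphic maps $\sigma$ on $\{|y|<\rho\}$
with $|\sigma(y)|\le|y|^2/\rho$ form a complete metric space $\mathcal E$ for
the norm $\|\sigma\|=\sup|\sigma(y)|/|y|^2$. Define
\[
(T\sigma)(y)=\sigma\big(a(y,\sigma(y))\big)-b(y,\sigma(y)).
\]
We have $|(y,\sigma(y))|=|y|$ and $|a(y,\sigma(y))|\le\kappa|y|$. Hence
$|T\sigma(y)|\le(\kappa^2+\kappa)|y|^2/\rho$, and $T$ preserves $\mathcal E$.
By Cauchy's estimate, every $\tau\in\mathcal E$ is $2$-Lipschitz on
$\{|y|<\rho/2\}$. It follows that
\[
\|T\sigma-T\tau\|\le(\kappa^2+2\kappa+\kappa)\|\sigma-\tau\|,
\]
so $T$ is a contraction. Let $\sigma$ be its fixed point. The equation
$T\sigma=\sigma$ says that $w\circ\beta$ vanishes on the manifold $w=0$. Thus
$w\circ\beta=Uw$, and comparing linear terms gives $U(0)=1$.

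If $\K=\mathbb R$, we complexify. The iterates $T^j(0)$ have real
coefficients, so their limit does too.
\end{proof}

We use Artin's theorem \cite{A} in its original form. If a finite system of
convergent equations $F(x,w)=0$ has a formal solution $w(x)$ with $w(0)=0$,
then it has convergent solutions agreeing with $w(x)$ to any prescribed
order.

Let $X$ and $X'$ be defined by series $f_j$ and $g_i$. A morphism $X\to X'$
is given by a solution $h$ of the equations $g_i(h(x))=\sum_jc_{ij}(x)f_j(x)$
in the unknowns $h$ and $c_{ij}$. The constant terms of the $c_{ij}$ can be
removed by a translation. Therefore
\begin{equation}\label{artin}
\text{\emph{the linear part of any morphism $\widehat X\to\widehat X'$ is
that of a morphism $X\to X'$.}}
\end{equation}
We also have the following criterion:
\begin{equation}\label{criterion}
\text{\emph{if $\widehat X\cong\widehat X'$, then any $h:X\to X'$ with $L(h)$
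bijective is an isomorphism.}}
\end{equation}
Indeed, the completion of $h$ is an isomorphism by (L2), so the map of
analytic algebras is injective. It is surjective by the inverse function
theorem. Together, \eqref{artin} and \eqref{criterion} recover the known fact
that formally isomorphic analytic germs are isomorphic.

\begin{thm}\label{convergent}
Let $X$ be an analytic germ, and suppose that $\widehat X\cong Y\times Z$ for
formal germs $Y$ and $Z$. Then $X\cong Y'\times Z'$ for analytic germs $Y'$
and $Z'$ with $\widehat{Y'}\cong Y$ and $\widehat{Z'}\cong Z$.
\end{thm}

\begin{proof}
Embed $X$ in $(\K^N,0)$ with $N=\dim L(X)$. Choose linear coordinates $(y,z)$
in which $L(Y)=\{z=0\}$ and $L(Z)=\{y=0\}$, and let $\varepsilon(y,z)=(y,0)$.
Then $\varepsilon\in\cent(\widehat X)$. By \eqref{artin}, the row of
$(\varepsilon,1-\varepsilon)$ is realized by an \emph{analytic} morphism
\[
\mu:X\times X\to X .
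\]
The endomorphisms $\alpha=\mu(\,\cdot\,,0)$ and $\beta=\mu(0,\,\cdot\,)$ of
$X$ have linear parts $\varepsilon$ and $1-\varepsilon$. We lift them to
analytic self-maps of $(\K^N,0)$. Apply Lemma~\ref{stable} to $\beta$, and
let $Y'$ be the subgerm of $X$ defined by $w=0$. Then $L(Y')=L(Y)$. We claim
that $\widehat{Y'}\cong Y$.

Let $R$ be the algebra of $\widehat X$, with maximal ideal $\m$. Let
$I_\alpha,I_\beta\subseteq R$ be the subalgebras attached by \eqref{RIN} to
the endomorphisms $\alpha^*$ and $\beta^*$. They define retracts $X_\alpha$
and $X_\beta$ of $\widehat X$ that realize $\varepsilon$ and $1-\varepsilon$.
Lemma~\ref{easy}(c) gives $X_\alpha\cong Y$. The two retractions define a
morphism $\widehat X\to X_\alpha\times X_\beta$, and $\mu$ defines one in the
opposite direction. Both have bijective linear parts, so both are
isomorphisms. If $\mathfrak n$ denotes the maximal ideal of $I_\beta$, we
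conclude that
\[
R=I_\alpha\,\widehat\ot\,I_\beta
\qquad\text{and}\qquad R/\mathfrak nR\cong I_\alpha .
\]
It remains to show that $\mathfrak nR$ equals the ideal $\mathfrak w$ of $R$
generated by the components of $w$.

By Lemma~\ref{stable}, $\beta^*(\mathfrak w)R=\mathfrak w$. For each $n$ we
have $(\beta^*)^j\m\subseteq\mathfrak n+\m^n$ when $j$ is large, by the
construction of $I_\beta$. Hence $\mathfrak w\subseteq\mathfrak nR+\m^n$ for
all $n$, and $\mathfrak w\subseteq\mathfrak nR$ by Krull's intersection
theorem.

Conversely, $\beta^*$ induces an endomorphism of $R/\mathfrak w$. The maximal
ideal of this algebra is generated by the coordinates $y$, and
$\beta^*y$ has order at least $2$. So
$(\beta^*)^j\m\subseteq\mathfrak w+\m^{2^j}$. Since $\beta^*$ is bijective on
$\mathfrak n$, we get $\mathfrak n\subseteq\mathfrak w+\m^{2^j}$ for all $j$.
Thus $\mathfrak n\subseteq\mathfrak w$, and the claim follows.

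Interchanging the roles of $\alpha$ and $\beta$ gives an analytic subgerm
$Z'\subseteq X$ with $L(Z')=L(Z)$ and $\widehat{Z'}\cong Z$. The restriction
$\mu:Y'\times Z'\to X$ has bijective linear part, and its source has
completion $Y\times Z\cong\widehat X$. It is an isomorphism by
\eqref{criterion}.
\end{proof}

\begin{cor}\label{germs}
A real or complex analytic germ is indecomposable if and only if its
completion is. Every such germ is a product of finitely many indecomposable
germs, which are unique up to isomorphism and order.
\end{cor}

\begin{proof}
The first statement follows from Theorem~\ref{convergent}. Factorizations
exist because the dimension of the tangent space is additive. Two
factorizations of $X$ into indecomposable germs give two such factorizations
of $\widehat X$. By Theorem~\ref{localKS} their factors are formally
isomorphic after renumbering. They are then isomorphic by \eqref{artin} and
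\eqref{criterion}.
\end{proof}

\begin{rem}
Corollary~\ref{germs} contains the uniqueness theorem of \cite{E} and the
cancellation theorem of \cite{HM}. The proof of Theorem~\ref{convergent}
never approximates the equations of $Y$ and $Z$, which involve separate sets
of variables. It approximates only the morphism witnessing that $\varepsilon$
lies in the centroid, and the equations for that morphism carry no such
constraint.
\end{rem}

\section{Centroids of homotopy types}

Let $\mathcal S_0$ be the homotopy category of pointed simply connected
spaces whose homotopy groups are finite-dimensional $\Q$-vector spaces. For a
prime $p$, let $\mathcal S_p$ be the corresponding category of spaces whose
homotopy groups are finitely generated $\Z_p$-modules. These are the simply
connected $p$-complete spaces with mod $p$ homology of finite type. We put
$\F=\Q$ in the first case and $\F=\F_p$ in the second. All spaces are taken
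to be CW complexes, and in $\mathcal S_p$ the symbol $\vee$ denotes the
$p$-completion of the wedge. Our references for the standard facts used here
are \cite{BK} and \cite{MP}.

\begin{lem}\label{homotopy}
Let $\mathcal S$ be $\mathcal S_0$ or $\mathcal S_p$. Then
$(\mathcal S,\times)$ is linearized by $\pi_*(-)\ot\F$, and
$(\mathcal S,\vee)$ is linearized by $\widetilde H_*(-;\F)$.
\end{lem}

\begin{proof}
In both cases the unit is the point, and (L1) is clear. A self-map that is
bijective on $\pi_*\ot\F$ is surjective on each homotopy group, by Nakayama's
lemma in the $p$-complete case. It is then bijective on each homotopy group,
so it is an equivalence. An $\F$-homology equivalence between objects of
$\mathcal S$ is also an equivalence. This proves (L2).

For (L3), let $f:X\to X$. Write $\pi_n(X)=M_n\oplus N_n$, where $f_*$ is
bijective on $M_n$ and its powers tend to zero on $N_n$. In $\mathcal S_0$
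this is the Fitting decomposition. In $\mathcal S_p$ it is the limit of the
Fitting decompositions modulo the powers of $p$.

Let $H$ be the homotopy limit of $X\xleftarrow{f}X\xleftarrow{f}\cdots$, with
its map $i':H\to X$. The $\varprojlim^1$ terms vanish, since the homotopy
groups are finite-dimensional or compact. So $i'$ identifies $\pi_n(H)$ with
$M_n$.

Let $T$ be the telescope of $f$, $p$-completed in the case of $\mathcal S_p$,
with its map $r:X\to T$. Before completion, the $n$th homotopy group is
$M_n\oplus\varinjlim N_n$. The second summand is zero in the rational case.
In the $p$-complete case it is uniquely $p$-divisible, because some power of
$f_*$ maps $N_n$ into $pN_n$ and kills its finite torsion subgroup. It
therefore disappears on completion. So in both cases $\pi_n(T)=M_n$, and
$r_*$ is the projection along $N_n$.

Thus $ri'$ is an equivalence. Put $i=i'(ri')^{-1}$. Then $ri=\id$, and $ir$
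induces $(f_*)^\infty$ on $\pi_*(X)\ot\F$. On $\F$-homology, $r_*$ is the
map to the direct limit, so its kernel is the Fitting kernel of $f_*$. The
map $i$ factors through every power of $f$, so the image of $i_*$ lies in the
Fitting image. Hence $ir$ induces $(f_*)^\infty$ on homology as well.
\end{proof}

\begin{thm}\label{spaces}
Let $X$ belong to $\mathcal S_0$ or to $\mathcal S_p$.
\begin{itemize}
\item[{\rm (a)}] Any two decompositions of $X$ as a finite product of
$\times$-indecomposable spaces have the same factors, up to equivalence and
order. Such a decomposition exists if $\pi_n(X)=0$ for all large $n$, or if
$H^*(X;\F)$ is a finitely generated algebra.
\item[{\rm (b)}] Any two decompositions of $X$ as a finite wedge of
$\vee$-indecomposable spaces have the same summands, up to equivalence and
order. Such a decomposition exists if $H_*(X;\F)$ is finite-dimensional.
\end{itemize}
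\end{thm}

\begin{proof}
Everything follows from Lemma~\ref{homotopy} and Theorem~\ref{KS}, except for
existence when $H^*(X;\F)$ is finitely generated. In that case the K\"unneth
formula bounds the number of noncontractible factors by the number of algebra
generators.
\end{proof}

\begin{rems}
The rational results of Body and Douglas \cite{BD} and of Douglas and Renner
\cite{DR} assume positive weights, which supply a large family of self-maps.
The results of Wilkerson \cite{W} and Gray \cite{Gr} assume a multiplication
or a comultiplication, which allows self-maps to be added. Splitting off
retracts by iterating self-maps is a standard device in that setting. In
Theorem~\ref{spaces}, the only multiplications and comultiplications used are
the ones that Lemma~\ref{compare} produces from the two given decompositions.
The theorem has no integral analogue, since Hilton and Roitberg \cite{HR}
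showed that even cancellation fails for products of simply connected finite
complexes.
\end{rems}

\end{document}
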